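\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\def\Y{\mathbf{Y}}
\def\W{\mathbf{W}}
\def\one{\mathbf{1}}
\def\R{\mathbb{R}}
\def\cY{\mathcal{Y}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cI{\mathcal{I}}

\title{Exact confidence distributions for average causal effects: impossibility in one experiment and optimal fusion of many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a treatment has the same effect on every unit, the Fisher randomization test yields an exactly calibrated confidence distribution. This paper determines what any design-based procedure can retain of this property when effects vary. We show that (i) a test whose rejection probability equals $\alpha$ throughout Neyman's weak null has power at most $2\alpha$, for every design, sample size and alternative. This holds even for binary outcomes and has an analogue for quantile and rank effects. Calibration to within $\gamma$ requires intervals of worst-case length of order $\min\{1,\sqrt{\log(1/\gamma)/N}\}$ with $N$ units. (ii) For $M$ experiments with a common average effect the bound becomes $2^M\alpha$, and an exact confidence distribution attains it. (iii) When many balanced completely randomized experiments of a fixed size are combined, the efficiency bound over all valid procedures is the Fisher information in their differences in means. Standard errors and unit-level data add nothing. The bound is attained by a confidence distribution that is exact in finite samples with no conditions on the outcomes.
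\end{abstract}

\section{Introduction}

The Fisher randomization test (FRT) needs no model for the outcomes, and its $p$-value, with ties broken at random, is exactly uniform under a sharp null hypothesis. \citet{Luo} used the $p$-value function of the FRT to build confidence distributions (CDs) for a constant treatment effect, and to combine independent experiments. They left open the extension to weaker hypotheses and the optimal way to combine. We study these problems through three questions.

The first is whether exact calibration is possible without constant effects. We call a test \emph{valid} if its null rejection probability is at most $\alpha$, and \emph{exact} if that probability always equals $\alpha$. Much is known about validity. Studentized and prepivoted FRTs are asymptotically valid for the average effect \citep{WuDing,CohenFogarty}, and monotone FRTs are valid for bounded nulls \citep{Caughey}. For binary outcomes, \citet{Rigdon} gave valid intervals for the average effect, and \citet{SDTb} recently proved that the usual FRT is valid under Neyman's null in the common balanced designs. All these methods can be conservative. The accepted explanation is that the variance of the difference in means is not identified \citep{Neyman,AGL}. That explanation concerns one statistic, and it does not exclude an exact procedure based on another statistic or design.

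The second question is whether several experiments can do what one cannot. Suppose that they share an average effect, while their unit-level effects are arbitrary. Variation between the experiments then gives unbiased variance estimates, as it does for the blocks of a stratified design \citep{Imai,Fogarty}. We ask how many experiments, and which designs, exact inference requires.

The third question is how to combine the experiments optimally. For large studies and parametric models, the estimates and their estimated variances are as informative as the raw data \citep{LinZeng,LiuLiuXie}. With many experiments of fixed size the problem is of the type of \citet{NeymanScott}, and the nuisance parameter of each experiment is its entire table of potential outcomes.

This paper makes the following contributions. (i) It proves an identity satisfied by the power function of every exact test, which limits the power to $2\alpha$ in one experiment and to $2^M\alpha$ in $M$ experiments. (ii) It finds the optimal order of length of nearly exact intervals. In particular, no interval of root-$N$ length has uniformly asymptotically exact coverage. (iii) It describes all unbiased estimating functions for the average effect under complete randomization that ignore labels and location. (iv) It derives the efficiency bound for combining experiments over all valid procedures, exact or not, and attains it for equal arms with an exact CD.

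The closest negative results that we know are those of \citet{DutzZhang}, who show that common hypotheses about i.i.d.\ data have no invariance group, and \citet{ChenRothSpiess}, who bound the power of design-based tests of monotonicity. Neither concerns tests of an average causal effect. For unbounded outcomes, one unobserved outlier already limits inference on a mean, as in \citet{BahadurSavage}. Our bounds also hold for binary outcomes and robust estimands, where valid tests with power tending to one exist. They are closer in spirit to the theory of similar tests in \citet{LehmannStein} and \citet{Linnik}.

Section 2 introduces the notation. Section 3 treats exact and nearly exact tests. Section 4 constructs exact CDs from several experiments, and Section 5 treats optimal combination. Section 6 discusses limitations. All proofs are in the supplementary materials.

\section{Fundamentals}

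\subsection{Tests and designs in the potential outcomes model}

Unit $i=1,\ldots,N$ has fixed potential outcomes $Y_i(1)$ and $Y_i(0)$ in a set $\cY$. They form the $i$th row of the table $\Y$. An assignment $w\in\{0,1\}^N$ reveals $Y(w)=(Y_1(w_1),\ldots,Y_N(w_N))$, and the design is the law of the assignment $\W$. The rejection probability of any test, possibly randomized, has the form
\begin{equation}\label{eq:power}
\beta(\Y)=\sum_{w\in\{0,1\}^N}\varphi_w\big(Y(w)\big),\qquad 0\le\varphi_w\le1,
\end{equation}
where the term indexed by $w$ is the probability that $\W=w$ and the test rejects. This form covers designs and tests that use fixed covariates. It also covers sequential designs in which assignments depend on outcomes already observed.

The units are divided into $M\ge1$ experiments. For real outcomes, the \emph{average effect} in an experiment is the mean of $Y_i(1)-Y_i(0)$ over its units. We consider the weak null hypothesis
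\[
H_0^\theta:\quad\text{the average effect equals $\theta$ in each of the $M$ experiments.}
\]
It is Neyman's null when $M=1$, and Fisher's sharp null when every experiment has one unit. The next definition lets us treat other measures of effect as well.

\begin{definition}[\textbf{Mirror and neutral tables}]
For $S\subseteq\{1,\ldots,M\}$, the mirror table $\Y^S$ is obtained by interchanging $Y_i(1)$ and $Y_i(0)$ for all units of the experiments in $S$. A table is \emph{neutral} if the rows of each experiment can be divided into single rows $(y,y)$ and pairs of rows $(y,y'),(y',y)$.
\end{definition}

A measure of effect vanishes on neutral tables whenever it ignores the labels of the units and changes sign when the treatments are interchanged. Examples are differences of means or of quantiles, the log odds ratio, the centered Mann--Whitney effect, and the proportion helped minus the proportion harmed.

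\subsection{Valid and exact confidence distributions}

Let $H(\theta)\in[0,1]$ be non-decreasing in $\theta$ and computed from the data, possibly with auxiliary randomization. We allow $H$ to put mass at $\pm\infty$, as the $p$-value function of an FRT does.

\begin{definition}[\textbf{Lower and exact CDs}]
$H$ is a \emph{lower CD} for the common average effect if $P\{H(\theta)\le\alpha\}\le\alpha$ for all $\alpha\in(0,1)$, all $\theta$ and all tables satisfying $H_0^\theta$. It is an \emph{exact CD} if equality always holds.
\end{definition}

Lower CDs were introduced by \citet{Luo}. Exactness is the usual defining property of a CD \citep{Singh}. Likewise, a confidence set is exact if its coverage always equals $1-\alpha$.

\section{Exact tests of weak null hypotheses}

\subsection{An identity for the power function}

We begin with the smallest informative case.

\begin{example}
Take one experiment with two units and binary outcomes. If a row is equally likely to be $(1,0)$ or $(0,1)$, its observed outcome is a fair coin under either treatment. The same is true if it is equally likely to be $(0,0)$ or $(1,1)$. Hence the sum of $\beta$ over the four tables in which both units are affected equals its sum over the four tables in which neither is. For an exact test, $\beta=\alpha$ on six of these eight tables. Therefore
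\[
\beta(\text{both helped})+\beta(\text{both harmed})=2\alpha .
\]
\end{example}

More units and richer outcomes do not relax this constraint. Let $\bar\beta(\Y)$ be the average of $\beta$ over all permutations of the rows of $\Y$ within experiments. It equals $\beta(\Y)$ if the design and the test ignore the labels within each experiment.

\begin{theorem}\label{thm:mirror}
Consider any design and any test.
\begin{enumerate}
\item[(a)] Let $\cY$ be an interval or a set of consecutive integers. If $\beta=\alpha$ on every table satisfying $H_0^0$, then
\begin{equation}\label{eq:mirror}
\sum_{S\subseteq\{1,\ldots,M\}}\beta(\Y^S)=2^M\alpha\qquad\text{for every table }\Y .
\end{equation}
In particular, the power never exceeds $2^M\alpha$. It suffices to assume $\beta=\alpha$ on the null tables with $\max_i|Y_i(1)-Y_i(0)|\le\epsilon$, where $\epsilon>0$ is arbitrary for an interval and $\epsilon=1$ for integers.
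\item[(b)] Let $\cY$ be any set. If $\beta=\alpha$ on every neutral table, then (\ref{eq:mirror}) holds for $\bar\beta$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Implications of Theorem \ref{thm:mirror}}
\begin{enumerate}
\item In one experiment, an exact 95\% confidence set for the average effect contains zero with probability at least 0.90 under every table. This is so even if a million patients would all recover under treatment and none would recover under control.
\item By part (b), changing the estimand does not help. For each measure listed in Section 2.1, an exact test of no effect has power at most $2\alpha$ when the rows of the table are drawn independently from any common distribution.
\item With continuous outcomes, exactness for $\epsilon=0$ is achieved by the FRT, whose power can tend to one. Exactness for any $\epsilon>0$ limits the power to $2\alpha$.
\item With one unit per experiment, (\ref{eq:mirror}) is the design-based counterpart of the fact that similar tests are permutation tests \citep{LehmannStein}.
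\end{enumerate}

\subsection{The length of nearly exact intervals}

Discreteness alone prevents a nonrandomized test from being exact, so it is natural to tolerate a calibration error $\gamma$. The next result shows that the obstruction is stable.

\begin{theorem}\label{thm:near}
Consider one experiment with $N\ge2$ and $\cY=\{0,1\}$ or $\cY=[0,1]$. Let $0<\gamma<1$.
\begin{enumerate}
\item[(a)] Under any design, suppose that $|\beta-\alpha|\le\gamma$ on all neutral binary tables. Then for every integer $1\le k<N$ there is a binary table with average effect $k/N$ or $-k/N$ on which
\[
\beta\le\alpha+\sqrt{2\gamma}\,\exp(36k^2/N).
\]
\item[(b)] Fix $0<\alpha<1/2$. Consider all designs and all intervals whose coverage is within $\gamma$ of $1-\alpha$ on every table. Let $\ell(N,\gamma)$ be the infimum of their worst-case expected lengths. There are $c,C,\gamma_0>0$, depending only on $\alpha$, such that for $\gamma\le\gamma_0$,
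\[
c\min\Big\{1,\sqrt{\log(1/\gamma)/N}\Big\}\le\ell(N,\gamma)\le C\min\Big\{1,\sqrt{\log(1/\gamma)/N}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If coverage tends to $1-\alpha$ along every sequence of finite populations, then $\sqrt N$ times the worst-case expected length tends to infinity. Thus no design and no method of analysis removes Neyman's conservativeness at the usual rate. The upper bound in (b) is attained by reporting a $(1-\gamma)$ interval with probability $1-\alpha$ and the empty set otherwise. Up to a constant factor, nothing improves on this artificial device.
\end{remark}

\section{Exact CDs from independent experiments}\label{sec:fusion}

From now on $\cY=\R$ and the experiments are randomized independently. Call the design of an experiment \emph{symmetric} if $\W$ and $\one-\W$ have the same law. Balanced complete randomization, balanced blocks, matched pairs and fair coin tosses are symmetric. For experiment $m$, let $e_m$ be twice the mean of $(2W_i-1)Y_i(W_i)$ over its units. With equal arms this is the difference in means. Under $H_0^\theta$,
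\begin{equation}\label{eq:sym}
e_m(w)+e_m(\one-w)=2\theta .
\end{equation}
So under a symmetric design $e_m$ is symmetric about $\theta$, whatever the unit-level effects are. This fact is known \citep[see, e.g.,][]{SDTb}. Changing the signs of study-level or group-level estimates is also a known device \citep{Follmann,Canay}. We use the following version because it can be both monotone in $\theta$ and efficient.

\begin{enumerate}
\item Choose $K$ disjoint groups of experiments in advance. Let $t$ be a location estimator with $t(-x)=-t(x)$ and $t(x+c\one)=t(x)+c$. Let $X_k$ be $t$ applied to the $e_m$ in group $k$, plus an independent Uniform$[-1/M,1/M]$ variable that breaks ties.
\item Let $\kappa_r$ be the expected $r$th smallest absolute value among $K$ independent standard normal variables. Put
\[
T(\theta)=\sum_{k=1}^K \kappa_{r_k(\theta)}\,\mathrm{sign}(X_k-\theta),
\]
where $r_k(\theta)$ is the rank of $|X_k-\theta|$. At the finitely many $\theta$ giving ties or zeros, define $T$ by right continuity.
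\item Let $T^*=\sum_r\pm\kappa_r$ with independent fair signs, and let $V$ be an independent Uniform$[0,1]$ variable. With probabilities taken over $T^*$ only, set
\begin{equation}\label{eq:CD}
H_c(\theta)=P\{T^*>T(\theta)\}+V\,P\{T^*=T(\theta)\}.
\end{equation}
\end{enumerate}

\begin{proposition}\label{prop:exact}
\begin{enumerate}
\item[(a)] If every design is symmetric, $H_c$ is an exact CD. With $K=M$, the test that rejects when $H_c(0)\le\alpha$ has power $\min\{1,2^M\alpha\}$ on some tables.
\item[(b)] If every design is symmetric, an exact $(1-\alpha)$ confidence set that is almost surely bounded below exists if and only if $M\ge\log_2(1/\alpha)$.
\item[(c)] Suppose that no experiment has two possible assignments that are complementary. Then, for any $M$, every exact test of $H_0^0$ has power $\alpha$ on Lebesgue-almost every table.
\end{enumerate}
\end{proposition}

Thus the bound of Theorem \ref{thm:mirror} is sharp. An exact 95\% lower confidence limit requires five experiments, however large they are, and five balanced ones suffice. If every experiment has fixed and unequal arm sizes, no number of them suffices.

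\section{Optimal combination of experiments}

We now ask only for validity. Exactness still governs the answer, because conservativeness in each experiment accumulates when many are combined. In this section $N$ denotes the size of a single experiment, completely randomized with $N_1\ge1$ treated and $N_0\ge1$ control units.

\subsection{Unbiased estimating functions}

Write $u\in\R^{N_1}$ and $v\in\R^{N_0}$ for the observed outcomes in the two arms, and let $e=\bar u-\bar v$.

\begin{definition}
$\cG$ is the space of locally integrable functions $\psi(u,v)$ that (i) are unchanged by permutations within each arm and by adding one constant to all outcomes, and (ii) have randomization mean zero on almost every table with zero average effect. Functions equal almost everywhere are identified.
\end{definition}

Under the sharp null, any statistic minus its permutation mean has mean zero. Under the weak null very few such functions remain.

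\begin{theorem}\label{thm:class}
\begin{enumerate}
\item[(a)] If $N_1=N_0$, then $\cG$ consists exactly of the locally integrable odd functions of $e$.
\item[(b)] If $N_1\ne N_0$, then $\cG$ is a space of polynomials of dimension $\lceil\min(N_1,N_0)/2\rceil$ that contains $e$.
\end{enumerate}
\end{theorem}

In particular, dividing $e$ by an estimated variance destroys its mean of zero. The toy example in the supplementary materials shows that the resulting bias can be large.

\subsection{The efficiency bound and a CD that attains it}

Validity is required for all fixed tables. To compare the power of valid procedures, we let the tables be drawn independently. Let
\[
\mathcal T=\Big\{(a,b)\in\R^N\times\R^N:\ \textstyle\sum_ia_i=\sum_ib_i=0\Big\},
\]
and let $Q$ be an unknown law on $\mathcal T$. Assume that $Q$ has a continuous positive density and is unchanged by permuting the units. Experiment $m$ has its own draw $(a,b)\sim Q$ and potential outcomes
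\[
Y_i(1)=\mu_m+\theta+a_i,\qquad Y_i(0)=\mu_m+b_i,
\]
where the levels $\mu=(\mu_1,\ldots,\mu_M)$ are arbitrary.

Let $r$ denote the vector of within-arm residuals. When $\theta=0$, let $p(e,r)$ be the density of $(e,r)$ and $f$ the density of $e$. Assume that $\sqrt p$ has a square-integrable weak derivative in $e$, and write $s=-\partial_ep/p$ for the score. Define
\begin{equation}\label{eq:info}
\cI=\sup\big\{(E_p\,s\psi)^2:\ \psi\in\cG,\ E_p\psi^2\le1\big\}.
\end{equation}

\citet{Stone} constructed a translation-equivariant estimator $t_n$ of a center of symmetry with the following property. For $n$ i.i.d.\ observations from any symmetric density, $\sqrt n$ times its error is asymptotically centered normal, with variance the reciprocal of the Fisher information. Let $H_c^*$ be the CD (\ref{eq:CD}) with groups of size $n=\lfloor\sqrt M\rfloor$, $K=\lfloor M/n\rfloor$ and $t(x)=\{t_n(x)-t_n(-x)\}/2$. It does not depend on $Q$.

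\begin{theorem}\label{thm:eff}
Fix $N_1,N_0,Q,\theta$, $h>0$ and $\alpha\in(0,1)$, and let $z_\alpha=\Phi^{-1}(1-\alpha)$.
\begin{enumerate}
\item[(a)] Let $H_M$ be any lower CD based on all the data from $M$ experiments. Then
\[
\limsup_{M\to\infty}\ \inf_\mu\,P\big\{H_M(\theta-h/\sqrt M)\le\alpha\big\}\le\Phi\big(h\sqrt{\cI}-z_\alpha\big).
\]
\item[(b)] If $N_1=N_0$, then $\cI=\int f'^2/f$. The exact CD $H_c^*$ attains the bound: its law does not depend on $\mu$, and
\[
P\big\{H_c^*(\theta-h/\sqrt M)\le\alpha\big\}\longrightarrow\Phi\big(h\sqrt{\cI}-z_\alpha\big).
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Implications of Theorem \ref{thm:eff}}
\begin{enumerate}
\item With equal arms, the $M$ point estimates contain all the information that a valid procedure can use. This holds for every $Q$ as above, including those under which the sample variances strongly predict the precision of $e_m$.
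\item Exactness has no first-order cost when many balanced experiments are combined, although it destroys all useful power in one experiment.
\item If the arms are unequal and the smaller has at most two units, $\cG$ is spanned by $e$. When $e$ has finite variance, integration by parts gives $\cI=1/\mathrm{Var}(e)$. No valid procedure is then more efficient than the unweighted average of the estimates.
\end{enumerate}

\begin{example}
Let $N_1=N_0$ and let $Q$ be a spherical $t$ law with $\nu>2$ degrees of freedom, so that the experiments differ in scale. Choose units so that $e$ has the standard $t_\nu$ law. The unweighted average has information $(\nu-2)/\nu$. The optimal valid combination has $\cI=(\nu+1)/(\nu+3)$. An analyst who knew $Q$, and needed validity only under $Q$, would have $E_ps^2=(\nu+N-1)/(\nu+N+1)$. For $\nu=3$ and $N=20$ these are $1/3$, $2/3$ and $11/12$.
\end{example}

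\section{Discussion and future directions}

In a single experiment with heterogeneous effects, an informative design-based CD cannot be exact. The lower and upper CDs of \citet{Luo}, introduced to handle discreteness, are therefore needed for weak nulls even with continuous outcomes, auxiliary randomization and large samples. Replication restores exactness, and for balanced experiments it does so without loss of asymptotic efficiency.

Some limits of these results should be stated. Theorems \ref{thm:mirror} and \ref{thm:near} do not restrict conservative procedures, which remain the right tools for one experiment. The CD $H_c$ assumes a common average effect, which is weaker than a constant effect but is still a substantive assumption. Theorem \ref{thm:eff} concerns experiments of one fixed size without covariates, and does not say that standard errors are useless for combining a few large studies. It would be useful to know how fast $M$ can grow with $N$ before they lose their value. Finally, for unequal arms we have proved the efficiency bound but have not constructed a finite-sample valid CD that attains it.

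\begin{thebibliography}{99}\small
\bibitem[Aronow et al.(2014)]{AGL} Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. \emph{Ann. Statist.} 42, 850--871.
\bibitem[Bahadur and Savage(1956)]{BahadurSavage} Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.
\bibitem[Canay et al.(2017)]{Canay} Canay, I. A., Romano, J. P. and Shaikh, A. M. (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85, 1013--1030.
\bibitem[Caughey et al.(2023)]{Caughey} Caughey, D., Dafoe, A., Li, X. and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. \emph{J. R. Stat. Soc. B} 85, 1471--1491.
\bibitem[Chen et al.(2026)]{ChenRothSpiess} Chen, J., Roth, J. and Spiess, J. (2026). Testing monotonicity in a finite population. arXiv:2512.25032.
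\bibitem[Cohen and Fogarty(2022)]{CohenFogarty} Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. \emph{J. R. Stat. Soc. B} 84, 295--320.
\bibitem[Dehn(1903)]{Dehn} Dehn, M. (1903). \"Uber Zerlegung von Rechtecken in Rechtecke. \emph{Math. Ann.} 57, 314--332.
\bibitem[Dutz and Zhang(2025)]{DutzZhang} Dutz, D. and Zhang, X. (2025). Limitations of randomization tests in finite samples. arXiv:2512.07099.
\bibitem[Fogarty(2018)]{Fogarty} Fogarty, C. B. (2018). On mitigating the analytical limitations of finely stratified experiments. \emph{J. R. Stat. Soc. B} 80, 1035--1056.
\bibitem[Follmann and Proschan(1999)]{Follmann} Follmann, D. A. and Proschan, M. A. (1999). Valid inference in random effects meta-analysis. \emph{Biometrics} 55, 732--737.
\bibitem[Hoeffding(1953)]{Hoeffding} Hoeffding, W. (1953). On the distribution of the expected values of the order statistics. \emph{Ann. Math. Statist.} 24, 93--100.
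\bibitem[Hull(2026)]{Hull} Hull, P. (2026). Robust experimental design and estimation with bounded potential outcomes. arXiv:2608.09812.
\bibitem[Imai(2008)]{Imai} Imai, K. (2008). Variance identification and efficiency analysis in randomized experiments under the matched-pair design. \emph{Stat. Med.} 27, 4857--4873.
\bibitem[Lehmann and Stein(1949)]{LehmannStein} Lehmann, E. L. and Stein, C. (1949). On the theory of some non-parametric hypotheses. \emph{Ann. Math. Statist.} 20, 28--45.
\bibitem[Lin and Zeng(2010)]{LinZeng} Lin, D. Y. and Zeng, D. (2010). On the relative efficiency of using summary statistics versus individual-level data in meta-analysis. \emph{Biometrika} 97, 321--332.
\bibitem[Linnik(1968)]{Linnik} Linnik, Yu. V. (1968). \emph{Statistical Problems with Nuisance Parameters}. American Mathematical Society.
\bibitem[Liu et al.(2015)]{LiuLiuXie} Liu, D., Liu, R. Y. and Xie, M. (2015). Multivariate meta-analysis of heterogeneous studies using only summary statistics: efficiency and robustness. \emph{J. Amer. Statist. Assoc.} 110, 326--340.
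\bibitem[Luo et al.(2020)]{Luo} Luo, X., Dasgupta, T., Xie, M. and Liu, R. (2020). Leveraging the Fisher randomization test using confidence distributions: inference, combination and fusion learning. arXiv:2004.08472.
\bibitem[Neyman(1923)]{Neyman} Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in \emph{Statist. Sci.} 5 (1990), 465--472.
\bibitem[Neyman and Scott(1948)]{NeymanScott} Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1--32.
\bibitem[Rigdon and Hudgens(2015)]{Rigdon} Rigdon, J. and Hudgens, M. G. (2015). Randomization inference for treatment effects on a binary outcome. \emph{Stat. Med.} 34, 924--935.
\bibitem[Singh et al.(2005)]{Singh} Singh, K., Xie, M. and Strawderman, W. E. (2005). Combining information from independent sources through confidence distributions. \emph{Ann. Statist.} 33, 159--183.
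\bibitem[Stone(1975)]{Stone} Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} 3, 267--284.
\bibitem[Sudijono et al.(2026a)]{SDTa} Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026a). Sharp minimax theory for randomized experiments. arXiv:2608.13822.
\bibitem[Sudijono et al.(2026b)]{SDTb} Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026b). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.
\bibitem[van der Vaart(1998)]{vdV} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[Wu and Ding(2021)]{WuDing} Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. \emph{J. Amer. Statist. Assoc.} 116, 1898--1913.
\end{thebibliography}

\newpage
\section*{Supplementary materials}

\subsection*{S.1\quad A toy example}

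Take four units with $Y(1)=(-3,-2,0,5)$ and $Y(0)=(0,0,0,0)$, and treat two at random. The average effect is zero. The six assignments give the following estimates and Neyman standard errors.
\begin{center}
\begin{tabular}{l|cccccc}
Treated units & 1,2 & 1,3 & 2,3 & 1,4 & 2,4 & 3,4\\ \hline
$e$ & $-2.5$ & $-1.5$ & $-1$ & $1$ & $1.5$ & $2.5$\\
Standard error & $0.5$ & $1.5$ & $1$ & $4$ & $3.5$ & $2.5$
\end{tabular}
\end{center}
The estimates are symmetric about zero, so $H_c$ is exact for any number of independent copies of this experiment. Complementary assignments have different standard errors. As the number of copies grows, the inverse-variance weighted average converges to about $-1.93$.

\subsection*{S.2\quad Proof of results}

Throughout, $a_i=Y_i(1)$ and $b_i=Y_i(0)$, except in the proof of Theorem \ref{thm:eff}, which uses the notation of Section 5.2.

\subsubsection*{Proof of Theorem \ref{thm:mirror}}

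The mixed difference of a function $F$ on the rectangle $[x,x']\times[y,y']$ is $F(x',y')-F(x,y')-F(x',y)+F(x,y)$. A rectangle with incommensurable sides cannot be tiled by finitely many squares \citep{Dehn}, so the following lemma needs more than additivity.

\begin{lemma}\label{lem:square}
Let $\cY$ be an interval and $F:\cY^2\to\R$ be bounded. If the mixed difference of $F$ vanishes on all squares of side at most $\epsilon$, it vanishes on all rectangles.
\end{lemma}

\begin{proof}
By subdivision it vanishes on all squares. After restricting and rescaling, take $\cY=[0,1]$. For $J=[y,y+k]$ put $G_J(x)=F(x,y+k)-F(x,y)$. Then $G_J(x+k)=G_J(x)$ on $[0,1-k]$, so $G_J$ extends to a bounded $k$-periodic function on $\R$. By additivity it suffices to show that $G_J$ is constant when $0<k\le1/4$.

Let $0<l\le1/4$, and choose $J'\subset[0,1]$ of length $l$ adjacent to $J$. On $[0,1]$ we have $G_J=G_{J\cup J'}-G_{J'}$. Write $\Delta_lG(x)=G(x+l)-G(x)$. The operator $\Delta_l\Delta_{k+l}$ annihilates both terms on the right. Hence
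\[
\Delta_l^2G_J=\Delta_l\Delta_{k+l}G_J=0\quad\text{on }[0,1-k-2l]\supseteq[0,k],
\]
and by periodicity on $\R$. So $j\mapsto G_J(x+jl)$ is a bounded arithmetic progression, which gives $\Delta_lG_J=0$. Since $l\le1/4$ was arbitrary, $G_J$ is constant.
\end{proof}

We now prove the theorem. Consider the real vector space with basis $\{t_y,c_y:y\in\cY\}$. Define an $N$-linear form $\Lambda$ on it as follows. Its value is $\varphi_w(y_1,\ldots,y_N)$ when the $i$th argument is $t_{y_i}$ for $w_i=1$ and $c_{y_i}$ for $w_i=0$. By (\ref{eq:power}),
\[
\beta(\Y)=\Lambda(t_{a_1}+c_{b_1},\ldots,t_{a_N}+c_{b_N}).
\]
For part (b), replace $\Lambda$ by its average over permutations of the arguments within experiments. This replaces $\beta$ by $\bar\beta$, which also equals $\alpha$ on neutral tables.

Put $s_y=(t_y+c_y)/2$ and $d_y=(t_y-c_y)/2$, so that
\[
t_a+c_b=(s_a+s_b)+(d_a-d_b).
\]
For a set $I$ of units, let $\beta_I(\Y)$ be the value of $\Lambda$ with arguments $d_{a_i}-d_{b_i}$ for $i\in I$ and $s_{a_i}+s_{b_i}$ for $i\notin I$. Then $\beta=\sum_I\beta_I$. Interchanging $a_i$ and $b_i$ changes the sign of $\beta_I$ if $i\in I$, and leaves it unchanged otherwise. Call $I$ \emph{even} if it contains an even number of units from each experiment. Then
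\begin{equation}\label{eq:even}
2^{-M}\sum_S\beta(\Y^S)=\sum_{I\text{ even}}\beta_I(\Y).
\end{equation}

The vector $s_a+s_b$ is the average of the vectors representing the rows $(a,a)$ and $(b,b)$. Hence $\beta_I(\Y)$ is an average of values of $\beta_I$ on tables with no effects outside $I$. In particular $\beta_\emptyset\equiv\alpha$. It remains to show that $\beta_I\equiv0$ for every nonempty even $I$. We use induction on $|I|$, and need only consider tables with no effects outside $I$.

Divide $I$ into pairs within experiments. Call a pair \emph{balanced} if, in part (a), its two effects are opposite and at most $\epsilon$ in size, or if, in part (b), its rows are $(y,y')$ and $(y',y)$. If all pairs are balanced, then $\beta(\Y^S)=\alpha$ for every $S$. In (\ref{eq:even}), the terms indexed by sets not contained in $I$ vanish. Those indexed by nonempty proper even subsets of $I$ vanish by induction. Thus $\beta_I(\Y)=0$ when all pairs are balanced.

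We remove this restriction one pair at a time. Fix the rows outside a given pair, with earlier pairs arbitrary and later pairs balanced. The two remaining arguments give a bilinear form $\lambda$, and we know that $\lambda(d_a-d_b,d_{a'}-d_{b'})=0$ when $(a,b),(a',b')$ is balanced. We must show this for all $a,b,a',b'$.

In part (a), this expression is, up to sign, a mixed difference of the bounded function $F(x,y)=\lambda(d_x,d_y)$. It vanishes on squares of side at most $\epsilon$. It therefore vanishes on all rectangles, by Lemma \ref{lem:square} for an interval and by tiling with unit squares for integers.

In part (b), $\lambda$ is symmetric and $q(x,y)=\lambda(d_x-d_y,d_x-d_y)$ vanishes identically. Hence
\[
2\lambda(d_a-d_b,d_{a'}-d_{b'})=q(a,b')+q(b,a')-q(a,a')-q(b,b')=0 .
\]
This completes the induction in both cases. \qed

\subsubsection*{Proof of Theorem \ref{thm:near}}

\emph{Part (a).} Let $J=\lfloor N/2\rfloor\ge N/3$. If $N$ is odd, fix the last row at $(0,0)$. Symmetrize $\Lambda$ over its other $2J$ arguments, and write these arguments as a commutative product. Put $s=s_0+s_1$ and $d=d_1-d_0$. A helped unit $(1,0)$ is represented by $s+d$, and a harmed unit by $s-d$. A row equally likely to be $(0,0)$ or $(1,1)$, which we call a coin row, has mean $s$. Such rows also appear in the minimax estimation bounds of \citet{SDTa}; see also \citet{Hull}.

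Let $q_0=\Lambda(s^{2J})-\alpha$ and $q_l=\Lambda(d^{2l}s^{2J-2l})$ for $1\le l\le J$. The function $\sigma\mapsto\Lambda(\prod_i(s+\sigma_id))-\alpha$ on $\{-1,1\}^{2J}$ is bounded by one in absolute value. Its Fourier--Walsh coefficient on each set of size $2l$ is $q_l$. Parseval's identity and $\binom{2J}{2l}\ge\binom Jl^2$ give $\binom Jl|q_l|\le1$.

Generate $J$ pairs of rows independently. With probability $t$ a pair has one helped and one harmed unit, and otherwise it has two independent coin rows. Every resulting table is neutral, and a pair has mean $s^2-td^2$. Hence
\[
G(t)=\Lambda\big((s^2-td^2)^J\big)-\alpha=\sum_{l=0}^J\binom Jl q_l(-t)^l
\]
satisfies $|G|\le\gamma$ on $[0,1]$. Its coefficients are bounded by one, so $|G(t)|\le2$ for complex $|t|\le1/2$.

The function $\zeta\mapsto G(\zeta^2/2)$ is thus bounded by $2$ on the unit disc and by $\gamma$ on $[-1,1]$. The maximum principle for its log-modulus on each half disc gives
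\[
|G(\zeta^2/2)|\le\gamma^{1-\omega}2^\omega,\qquad
\omega=\frac2\pi\Big|\arg\frac{1+\zeta}{1-\zeta}\Big|\le\frac4\pi\arctan|\zeta| .
\]
For $|\zeta|\le\sqrt2-1$ we have $\omega\le1/2$. Since $(\sqrt2-1)^2/2>1/12$, it follows that $|G(t)|\le\sqrt{2\gamma}$ for $|t|\le1/12$. Cauchy's estimate yields
\[
|q_l|\le\sqrt{2\gamma}\,12^l\Big/\binom Jl\le\sqrt{2\gamma}\,(12l/J)^l .
\]

Now take $k$ units that are all helped or all harmed, with probability $1/2$ each. Add $2J-k$ coin rows, and permute these $2J$ rows at random. The mean of $\beta-\alpha$ over this random table is
\[
\sum_l\binom k{2l}q_l\le\sqrt{2\gamma}\sum_l\frac{l^l}{(2l)!}\Big(\frac{12k^2}J\Big)^l\le\sqrt{2\gamma}\,e^{12k^2/J}\le\sqrt{2\gamma}\,e^{36k^2/N},
\]
because $(2l)!\ge l!\,l^l$. Some realization satisfies the same bound.

\emph{Part (b).} Apply (a) to the test that rejects when the interval excludes zero, with
\[
k=\min\Big\{N-1,\ \big\lfloor\sqrt{N\log(1/\gamma)}/12\big\rfloor\Big\}.
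\]
For small $\gamma_0$ we have $k\ge1$, and then $k/N\ge\frac1{24}\min\{1,\sqrt{\log(1/\gamma)/N}\}$. On the table given by (a), the interval contains both zero and the true effect $\pm k/N$ with probability at least $1-2\alpha-\gamma-\sqrt2\gamma^{1/4}$. This exceeds $(1-2\alpha)/2$ for small $\gamma_0$, which proves the lower bound.

For the upper bound, assign treatments by fair coins and use
\[
\hat\theta=\frac2N\sum_i(2W_i-1)\{Y_i(W_i)-\tfrac12\}=\theta+\frac1N\sum_i(2W_i-1)(a_i+b_i-1).
\]
By Hoeffding's inequality, the interval $\hat\theta\pm\sqrt{2\log(2/\gamma)/N}$, intersected with $[-1,1]$, has coverage at least $1-\gamma$. Report it with probability $1-\alpha$ and report the empty set otherwise. The coverage then lies in $[1-\alpha-\gamma,1-\alpha]$. \qed

\subsubsection*{Two lemmas for real outcomes}

Consider one experiment, and let $\cN$ be the hyperplane $\sum_ia_i=\sum_ib_i$ in $\R^{2N}$. Write
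\[
A_i=\partial/\partial a_i,\qquad B_i=\partial/\partial b_i,\qquad C_i=A_i+B_i,\qquad D_i=A_i-B_i .
\]
Call a smooth function $F$ on $\R^{2N}$ \emph{separable} if $A_iB_iF=0$ for all $i$. Equivalently, $F$ solves the wave equations $D_i^2F=C_i^2F$. The randomization mean of a smooth statistic is separable, because no term in it involves both $a_i$ and $b_i$. Derivatives of separable functions are separable.

\begin{lemma}\label{lem:line}
Let $F$ be separable, and fix all rows except row $i$. If $F$, $A_iF$ and $B_iF$ vanish on a line of slope $\pm1$ in the $(a_i,b_i)$ plane, then $F$ vanishes on that plane.
\end{lemma}

\begin{proof}
On the plane $F=F_1(a_i)+F_0(b_i)$. Each coordinate takes all real values along the line, so $F_1'=F_0'=0$.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $F$ be separable and vanish on $\cN$. Then $D_iF=D_jF$ everywhere for all $i,j$, and $F(b,a)=-F(a,b)$.
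\end{lemma}

\begin{proof}
Let $G=(D_i-D_j)F$. The directions $D_i-D_j$, $C_i$ and $C_j$ are tangent to $\cN$. Hence on $\cN$ we have $G=0$ and
\[
(D_i+D_j)G=(C_i^2-C_j^2)F=0 .
\]
The direction $D_i+D_j$ is transversal to $\cN$, so the whole gradient of $G$ vanishes on $\cN$. Every $(a_1,b_1)$ plane meets $\cN$ in a line of slope one, and Lemma \ref{lem:line} gives $G\equiv0$.

Thus $F$ depends only on the sums $a_i+b_i$ and the total effect $\sum_i(a_i-b_i)$. For the last claim we may therefore assume that $a_i=b_i$ for $i\ge2$. With these rows fixed, $F=F_1(a_1)+F_0(b_1)$ vanishes when $a_1=b_1$. Hence $F=F_1(a_1)-F_1(b_1)$, which is odd under the interchange.
\end{proof}

We reduce to smooth statistics by convolving them, as functions of the observed outcomes, with a product mollifier $\rho$ having identical factors. This replaces the randomization mean $F(a,b)$ by $\int F(a-y,b-y)\rho(y)\,dy$. The shifts by $(y,y)$ preserve all unit-level effects. So a mean that is constant almost everywhere on the null tables becomes constant on all of them.

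\subsubsection*{Proof of Proposition \ref{prop:exact}}

\emph{Part (a).} By (\ref{eq:sym}) and the properties of $t$, the variables $X_k-\theta$ are independent, continuous and symmetric under $H_0^\theta$. Given their absolute values, their signs are independent and fair. So $T(\theta)$ has the law of $T^*$, and $H_c(\theta)$ is uniform.

Almost surely the points $(X_k+X_l)/2$, $k\le l$, are distinct, and $T$ changes only there. As $\theta$ increases through such a point, either a sign changes from plus to minus, or a positive term exchanges its rank for the next lower rank of a negative term. Both changes decrease $T$. Hence $H_c$ is non-decreasing.

If $K=M$ and all rows are $(1,-1)$, then every $e_m=2$ and every $X_k>0$. Thus $H_c(0)=2^{-M}V$, and the power is $\min\{1,2^M\alpha\}$.

\emph{Part (b).} If $2^M\alpha\ge1$, take $K=M$. The exact set $\{\theta:H_c(\theta)>\alpha\}$ is bounded below, since $H_c(\theta)=2^{-M}V\le\alpha$ for $\theta<\min_kX_k$. Conversely, apply Theorem \ref{thm:mirror}(a) after subtracting $\theta$ from the treated outcomes. On any fixed table, an exact set excludes each $\theta$ with probability at most $2^M\alpha$. If the set is almost surely bounded below, this probability tends to one as $\theta\to-\infty$.

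\emph{Part (c).} Smooth the functions $\varphi_w$ as above. First let $M=1$ and $F=\beta-\alpha$. Put $\partial_w=\prod_{w_i=1}A_i\prod_{w_i=0}B_i$. If $w$ is impossible, then $\partial_wF=0$, since every other term of (\ref{eq:power}) omits one of the differentiated variables. By the oddness in Lemma \ref{lem:wave}, also $\partial_{\one-w}F=0$. The hypothesis thus gives $\partial_wF=0$ for all $w$. Consequently
\[
D_1^NF=D_1\cdots D_NF=\sum_w\pm\,\partial_wF=0 .
\]
On each line in direction $D_1$, the function $F$ is a bounded polynomial and hence constant. Each such line meets $\cN$, so $F\equiv0$.

For general $M$, apply this argument to the experiments in turn, holding the earlier tables fixed and arbitrary and the later ones fixed and null. The smoothed power is identically $\alpha$. It converges to $\beta$ in $L^1_{\rm loc}$ as the mollifier shrinks, which proves the claim. \qed

\subsubsection*{Proof of Theorem \ref{thm:class}}

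Smoothing preserves $\cG$. The odd functions of $e$ form a closed subspace of $L^1_{\rm loc}$, as does any finite-dimensional space. It therefore suffices to classify the smooth $\psi\in\cG$.

Let $F(a,b)$ be the randomization mean of such a $\psi$. It is separable and symmetric in the rows, it vanishes on $\cN$, and $\sum_jC_jF=0$ by shift invariance. By Lemma \ref{lem:wave}, all $D_i$ act as one operator $D$ on $F$ and its derivatives. Define
\[
g_k(x)=(B_1\cdots B_kF)(x\one,-x\one),\qquad 0\le k\le N .
\]
Then $g_0(x)=\psi(x\one,-x\one)$, and $g_0$ is odd by Lemma \ref{lem:wave}.

\emph{Step 1: a recursion.} Apply $B_1\cdots B_k$ to $\sum_jC_jF=0$. For $j\le k$ use $C_jB_j=B_j^2=-DB_j$, and for $j>k$ use $C_j=D+2B_j$. Along the line $(x\one,-x\one)$ we have $d/dx=ND$. By symmetry in the rows,
\begin{equation}\label{eq:rec}
g_{k+1}=-\frac{N-2k}{2N(N-k)}\,g_k',\qquad 0\le k<N .
\end{equation}

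\emph{Step 2: $g_0$ determines $\psi$.} Suppose that $g_0\equiv0$, and write $B_I=\prod_{i\in I}B_i$. By (\ref{eq:rec}) and symmetry, every $B_IF$ vanishes on the line $(x\one,-x\one)$. It is constant in the directions $D_i-D_j$, so it vanishes whenever $a+b=0$. This is the case $k=N$ of the following statement:
\begin{quote}
for every $I\subseteq\{1,\ldots,k\}$, $B_IF=0$ whenever $a_i+b_i=0$ for all $i\le k$.
\end{quote}
Assume it for some $k\ge1$. Let $I\subseteq\{1,\ldots,k-1\}$, and fix all rows other than row $k$, with $a_i+b_i=0$ for $i<k$. On the line $a_k+b_k=0$, both $B_IF$ and $B_kB_IF$ vanish. Differentiating along the line shows that $A_kB_IF$ vanishes too. Lemma \ref{lem:line} now gives the statement for $k-1$. The case $k=0$ says that $F\equiv0$.

Draw the $a_i$ and $b_i$ independently from arbitrary finitely supported laws $P_1$ and $P_0$. Then $\int\psi\,dP_1^{N_1}dP_0^{N_0}=EF=0$. This integral is a polynomial in the masses, homogeneous in those of each law. Its coefficients are positive multiples of the values of the symmetric function $\psi$. Hence $\psi\equiv0$.

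\emph{Step 3: equal arms.} Odd functions of $e$ belong to $\cG$ by (\ref{eq:sym}). Given a smooth $\psi\in\cG$, Step 2 applied to $\psi-g_0(e/2)$ shows that $\psi=g_0(e/2)$. This proves (a).

\emph{Step 4: unequal arms.} By symmetry let $N_0<N_1$. No term of $F$ involves more than $N_0$ of the $b_i$, so $g_{N_0+1}\equiv0$. The coefficients in (\ref{eq:rec}) are nonzero for $k\le N_0<N/2$. Thus $g_0$ is an odd polynomial of degree at most $N_0$, and Step 2 gives $\dim\cG\le\lceil N_0/2\rceil$.

It remains to construct that many polynomial solutions. Define a linear functional $L$ on functions of $w\in\{0,1\}^N$ by
\[
L\Big(\prod_{i\in I}w_i\Big)=\prod_{l=0}^{|I|-1}\frac{N/2-l}{N-l}.
\]
Checking monomials shows that $L$ is the unique permutation-invariant functional with $L(1)=1$ and $L\{(\sum_iw_i-N/2)q(w)\}=0$ for all polynomials $q$ of degree less than $N$. These conditions are preserved by $w\mapsto\one-w$, so $L$ is invariant under this map.

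Let $S_w=\sum_i\{w_ia_i-(1-w_i)b_i\}$ and $F_j=L(S_w^j)$ for odd $j\le N_0$. On $\cN$ we have $S_{\one-w}=-S_w$, so $F_j=0$ there. Adding $c$ to all outcomes adds $2c(\sum_iw_i-N/2)$ to $S_w$, so $F_j$ is shift invariant. It is also symmetric in the rows. Each of its monomials involves at most $j$ units, and never both $a_i$ and $b_i$, because $w_i(1-w_i)=0$. Hence $F_j$ is the randomization mean of a polynomial two-sample $U$-statistic $\psi_j$. By the last paragraph of Step 2, $\psi_j$ inherits the shift invariance of $F_j$, so $\psi_j\in\cG$. Its function $g_0$ is $(Nx)^j$, so the $\psi_j$ are linearly independent. Finally $e\in\cG$, since $e$ is unbiased for the average effect. \qed

\subsubsection*{Proof of Theorem \ref{thm:eff}}

\emph{Part (a).} We use the standard tangent-space argument for mixture models \citep[Chapter 25]{vdV}, with Theorem \ref{thm:class} identifying the orthogonal complement.

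Let $\mathcal H$ be the space of mean-zero functions in $L^2(p)$ that are symmetric within arms. It contains $s$. For a bounded function $g$ on $\mathcal T$ that is symmetric in the units and has $E_Qg=0$, put $s_g=E(g\mid e,r)\in\mathcal H$.

Suppose that $\psi\in\mathcal H$ is orthogonal to every $s_g$. Its randomization mean $F$ is symmetric in the units, has $E_QF=0$, and satisfies $E_Q(gF)=0$ for all these $g$. So $F=0$ almost everywhere on $\mathcal T$, and by shift invariance on $\cN$. The linear map from $\mathcal T$ to $(e,r)$ is onto for each assignment, and $Q$ has a continuous positive density. Hence $p$ is locally bounded away from zero, and $\psi$ is locally integrable. Thus $\psi\in\cG$. By Hilbert space duality and (\ref{eq:info}),
\begin{equation}\label{eq:dist}
\inf_g\|s-s_g\|_{L^2(p)}\le\sqrt{\cI}.
\end{equation}

Fix $g$, let $\delta=h/\sqrt M$, and take $M$ large. Compare the true model with the one whose tables have average effect $\theta-\delta$ and are drawn from $(1+\delta g)Q$. In the second model the test $\{H_M(\theta-\delta)\le\alpha\}$ has level at most $\alpha$, because it does for each fixed collection of tables. The density of $(e-\theta+\delta,r)$ is $p(e-\delta,r)$ in the first model and $(1+\delta s_g)p$ in the second. In both, $\W$ is independent of $(e,r)$, by exchangeability of the units.

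Draw the $\mu_m$ independently from Uniform$[-R,R]$ in both models. The full data consist of the assignments, the pairs $(e_m,r_m)$ and the $M$ overall sample means. For fixed $M$, as $R\to\infty$, replacing these means by independent Uniform$[-R,R]$ variables changes either law by $o(1)$ in total variation. The Neyman--Pearson power is continuous in the level on $(0,1)$. Therefore the infimum over $\mu$ of the power is at most the level-$\alpha$ Neyman--Pearson power for $M$ observations from the two densities above.

Both paths of densities are differentiable in quadratic mean at $\delta=0$, with scores $s$ and $s_g$. By local asymptotic normality and Le Cam's third lemma \citep[Lemma 25.14 and Example 6.7]{vdV}, their log likelihood ratio tends to $N(-\sigma^2/2,\sigma^2)$ under the null, where $\sigma=h\|s-s_g\|$. The Neyman--Pearson power therefore tends to $\Phi(\sigma-z_\alpha)$. Now use (\ref{eq:dist}).

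\emph{Part (b).} By (\ref{eq:sym}), $f$ is symmetric, so $s^*(e)=E(s\mid e)=-f'(e)/f(e)$ is odd. Theorem \ref{thm:class}(a) and the Cauchy--Schwarz inequality give $\cI=E\,s^{*2}=\int f'^2/f$, which is finite and positive.

The $e_m$ are i.i.d.\ and do not involve $\mu$. By equivariance it suffices to study $H_c^*(0)$ when the effect is $h/\sqrt M$. First let the effect be zero, and put
\[
U_k=(n\cI)^{-1/2}\sum_{m\in\text{group }k}s^*(e_m).
\]
Stone's estimator is equivariant, hence regular, and it has the optimal limit law. Every such estimator is asymptotically linear with influence function $s^*/\cI$ \citep[Lemma 8.14]{vdV}. The same holds for $-t_n(-x)$, since $f$ is symmetric and $s^*$ is odd. The tie-breaking noise is $o(n^{-1/2})$. Thus $\sqrt{n\cI}\,X_k=U_k+o_P(1)$, and $U_k$ is asymptotically standard normal.

Let $G_M$ be the continuous and symmetric distribution function of $X_k$, and let $Z_k=\Phi^{-1}\{G_M(X_k)\}$. The $Z_k$ are i.i.d.\ standard normal. Almost surely they have the same signs and the same ranks of absolute values as the $X_k$. By uniform convergence of the rescaled $G_M$ to $\Phi$, we have $U_1-Z_1\to0$ in probability. The variables $Z_1(U_1-Z_1)$ are uniformly integrable by the Cauchy--Schwarz inequality. Since $EU_1^2=EZ_1^2=1$,
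\[
E(U_1-Z_1)^2=-2E\{Z_1(U_1-Z_1)\}\to0 .
\]
Moreover, $T(0)$ is the conditional mean of $\sum_kZ_k$ given the signs and ranks. Therefore
\[
\frac1KE\Big(T(0)-\sum_kZ_k\Big)^2=1-\frac1K\sum_r\kappa_r^2\to0,
\]
because the mean square of expected order statistics converges to the second moment \citep{Hoeffding}. The differences $U_k-Z_k$ are i.i.d.\ and centered, and $nK/M\to1$. The last two displays thus give
\[
\frac{T(0)}{\sqrt K}=\frac1{\sqrt{M\cI}}\sum_{m=1}^Ms^*(e_m)+o_P(1).
\]
In particular $T^*/\sqrt K$ is asymptotically standard normal. By Le Cam's third lemma, $T(0)/\sqrt K$ tends to $N(h\sqrt{\cI},1)$ when the effect is $h/\sqrt M$. Since $H_c^*(0)=1-\Phi\{T(0)/\sqrt K\}+o(1)$, the rejection probability tends to $\Phi(h\sqrt{\cI}-z_\alpha)$. \qed

\end{document}
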